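\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\la}{\mathfrak a}
\newcommand{\lb}{\mathfrak b}
\newcommand{\ld}{\mathfrak d}
\newcommand{\lf}{\mathfrak f}
\newcommand{\lgg}{\mathfrak g}
\newcommand{\lh}{\mathfrak h}
\newcommand{\lk}{\mathfrak k}
\newcommand{\lnn}{\mathfrak n}
\newcommand{\ls}{\mathfrak s}
\newcommand{\lt}{\mathfrak t}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}

\numberwithin{equation}{section}
\theoremstyle{plain}
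\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[Symmetries of $r$-matrices and exact factorizations]{On the symmetries
of classical $r$-matrices and exact factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complex linear algebraic group is the group of symmetries of
a constant matrix solution of the classical Yang--Baxter equation. In
particular this group can be finite, which answers a question of Etingof,
Gelaki, Guralnick and Saxl. We show that the least rank of a solution with
finitely many symmetries is $12$. The solutions arise from exact factorizations
of Lie algebras. Applied to finite groups, the method shows that the least
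dimension of a nontrivial biperfect group theoretical Hopf algebra is $40320$.
\end{abstract}

\maketitle

\section{Introduction}

The base field is $\CC$, and all algebras and modules are finite dimensional.
Let $n \geq 2$, and let $r \in M_n(\CC) \otimes M_n(\CC)$ be a solution of the
classical Yang--Baxter equation
\begin{equation}\label{cybe}
[r_{12}, r_{13}] + [r_{12}, r_{23}] + [r_{13}, r_{23}] = 0.
\end{equation}
Its \emph{group of symmetries} is the algebraic group
\[
S(r) = \{ T \in PGL_n(\CC) : (\Ad T \otimes \Ad T)(r) = r \}.
\]
The \emph{rank} of $r$ is the least number of terms in an expression
$r = \sum_i a_i \otimes b_i$.

Etingof, Gelaki, Guralnick and Saxl raised the following question in 1999
\cite[Question 4.1 (5)]{EGGS}.

\begin{question}\label{q}
Is there a solution $r$ of \eqref{cybe} such that $S(r)$ is finite?
\end{question}

\begin{obs}
If a spectral parameter is allowed, Belavin's elliptic $r$-matrix is an example
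\cite[Remark 4.2]{EGGS}. A constant solution tends to produce its own
symmetries: each leg of $r$ spans a Lie algebra, and each character of one of
these gives an infinitesimal symmetry. Thus a positive answer requires a Lie
bialgebra $\la$ such that both $\la$ and $\la^*$ are perfect, an object asked
for in part (3) of the same question; see \ref{perfect-legs}. One must in
addition control its automorphisms and the endomorphisms of the representation.
\end{obs}

Our main result is that the group $S(r)$ is subject to no restriction at all.
See Section \ref{prescribed}.

\begin{theorem}\label{main}
Let $E$ be an algebra, not necessarily associative, of dimension $d \geq 1$,
and let $n = 60d + 7$. Then \eqref{cybe} has a solution
$r \in M_n(\CC) \otimes M_n(\CC)$ such that $S(r) \simeq \Aut E$.

Consequently, every linear algebraic group is isomorphic to $S(r)$ for some
solution $r$.
\end{theorem}

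The second assertion follows from the first and a theorem of Gordeev and Popov
\cite{GP}: every linear algebraic group over $\CC$ is isomorphic to the
automorphism group of a finite dimensional algebra. For $E = \CC$ we get a
solution, with $n = 67$, whose group of symmetries is trivial.

The next theorem, proved in Section \ref{rank}, determines how small an answer
to Question \ref{q} can be, as measured by its rank.

\begin{theorem}\label{twelve}
(i) If $r$ is a solution of \eqref{cybe} and $S(r)$ is finite, then $r$ has
rank at least $12$.

(ii) There is a solution $r \in M_{13}(\CC) \otimes M_{13}(\CC)$ of rank $12$
such that $S(r)$ has order $2$.
\end{theorem}

The method comes from the paper \cite{N} of Natale, which builds on
\cite{BGM} and \cite{O}. It is shown there that a bicrossed product attached to
an exact factorization $\Sigma = FG$ is group theoretical, and that its Drinfeld
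double is a twisting of a twisted double of $\Sigma$. The double therefore
forgets the two factors. We use the infinitesimal form of this fact. We choose
a representation of the double that depends only on the factorized Lie algebra,
and we then place the two factors so as to break all unwanted symmetries.

\bigbreak
Question \ref{q} arose from the study of \emph{biperfect} Hopf algebras, that
is, Hopf algebras $A$ such that neither $A$ nor $A^*$ has a nontrivial
group-like element. An example of dimension $|M_{24}| = 244\,823\,040$ is given
in \cite{EGGS}, and it is recorded in \cite{BP} as the smallest one known. Li,
Wang and Xia \cite{LWX} proved that no other exact factorization of a finite
simple group satisfies the criterion used there. In Section \ref{hopf} we prove
the counterpart of Theorem \ref{twelve} in this setting.

\begin{theorem}\label{minhopf}
The least dimension of a biperfect group theoretical Hopf algebra, other than
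$\CC$, is $40320$.
\end{theorem}

We make no claim about lower bounds for Hopf algebras which are not group
theoretical, nor about the least $n$ in Question \ref{q}.

\section{Solutions arising from exact factorizations}\label{general}

\subsection{}\label{manin}
A \emph{Manin triple} $(\ld, \la, \lb)$ consists of a Lie algebra $\ld$ with a
nondegenerate invariant symmetric form $(\,,)$, and isotropic subalgebras $\la$,
$\lb$ such that $\ld = \la \oplus \lb$ as vector spaces. If $(a_i)$, $(b_i)$ are
dual bases of $\la$ and $\lb$, then $\sum_i a_i \otimes b_i$ satisfies
\eqref{cybe}, and so does its image in any representation of $\ld$ \cite{D1}.

Conversely, let $r = \sum_i a_i \otimes b_i$ be a matrix solution, written with
the least number of terms. Then the span $\la$ of the $a_i$ and the span $\lb$
of the $b_i$ are Lie subalgebras of $M_n(\CC)$, and their external direct sum
has the structure of a Manin triple extending their brackets
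\cite[Section 5]{EK}.

We write $V_m$ for the simple $\lsl_2$-module of dimension $m$. It is a
$PGL_2$-module when $m$ is odd.

\subsection{}\label{double}
Let $\lh$ be a Lie algebra, acting on $\lh^*$ by
$(x \cdot \eta)(z) = -\eta([x,z])$. Its double is $\ld = \lh \ltimes \lh^*$,
with
\[
[(x,\xi),(y,\eta)] = ([x,y], \, x \cdot \eta - y \cdot \xi), \qquad
((x,\xi),(y,\eta)) = \xi(y) + \eta(x).
\]
Let $\lh = \lf \oplus \lgg$ be an \emph{exact factorization}, that is, a vector
space decomposition into two subalgebras. Let $\alpha \in Z^2(\lf, \CC)$, and put
\begin{align*}
\la &= \{ (x,\xi) : x \in \lf, \ \xi(y) = \alpha(x,y) \text{ for all } y \in \lf \}, \\
\lb &= \{ (x,\xi) : x \in \lgg, \ \xi\vert_{\lgg} = 0 \}.
\end{align*}

\begin{lemma}
$(\ld, \la, \lb)$ is a Manin triple.
\end{lemma}

\begin{proof}
The subspace $\la$ is isotropic and has dimension $\dim \lh$. If $(x,\xi)$,
$(y,\eta) \in \la$ and $z \in \lf$, the cocycle condition gives
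\[
(x \cdot \eta - y \cdot \xi)(z) = \alpha(x,[y,z]) - \alpha(y,[x,z]) = \alpha([x,y],z).
\]
Hence $\la$ is a subalgebra. The same argument applies to $\lb$. If
$(x,\xi) \in \la \cap \lb$, then $x \in \lf \cap \lgg = 0$, and then $\xi$
vanishes on $\lf + \lgg = \lh$.
\end{proof}

\begin{obs}
The Lie bialgebra $\la$ is a bicrossed product in the sense of \cite{Mj},
\cite{Ms}; for subalgebras of this form see also \cite{D2}. The fact that its
double does not depend on $\lf$, $\lgg$, $\alpha$ is the infinitesimal version
of \cite[Theorem 1.3 (ii)]{N}, in a case where the $3$-cocycle is trivial.
\end{obs}

\subsection{}
The double acts on $V = \CC \oplus \lh^*$ by
\[
\rho(x,\xi)(t,\eta) = (0, \, x \cdot \eta + t\xi).
\]
Assume that $\lh$ has trivial center, so that $\rho$ is faithful. Then
\[
r(\lh, \lf, \lgg, \alpha) := \sum_i \rho(a_i) \otimes \rho(b_i)
\]
is a solution of \eqref{cybe} of rank $\dim \lh$, with $n = \dim \lh + 1$.

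\begin{prop}\label{symm}
Suppose that $\lh$ has trivial center and that $\lf$ and $\lgg$ are perfect. Let
$r = r(\lh,\lf,\lgg,\alpha)$. Then $S(r)$ is isomorphic to the group of all
$\varphi \in \Aut \lh$ which preserve $\lf$, $\lgg$ and the class of $\alpha$ in
$H^2(\lf, \CC)$.
\end{prop}

\begin{proof}
The two legs of $r$ span $\rho(\la)$ and $\rho(\lb)$, and $r$ determines the
pairing between them. Hence $T \in GL(V)$ fixes $r$ if and only if
$T\rho(u)T^{-1} = \rho(\Phi u)$ for all $u \in \ld$, where $\Phi$ is an
isometric automorphism of $\ld$ preserving $\la$ and $\lb$.

Such a $T$ preserves $\rho(\ld)V = 0 \oplus \lh^*$. Its class in $PGL(V)$ thus
has a unique representative of the form
\[
T(t,\eta) = (t, \, L\eta + t\zeta), \qquad L \in GL(\lh^*), \ \zeta \in \lh^*.
\]
We compute
\[
T\rho(x,\xi)T^{-1}(t,\eta) = \big(0, \, L(x \cdot L^{-1}(\eta - t\zeta)) + tL\xi \big).
\]
Since the coadjoint action is faithful, there is a unique
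$\varphi \in \Aut \lh$ such that
$\varphi(x) \cdot \eta = L(x \cdot L^{-1}\eta)$, and
\begin{equation}\label{Phi}
\Phi(x,\xi) = (\varphi(x), \, L\xi - \varphi(x) \cdot \zeta).
\end{equation}
Pairing $\Phi(x,0)$ with $\Phi(0,\xi)$, we get $L\xi = \xi \circ \varphi^{-1}$.
Conversely, let $\varphi \in \Aut \lh$ and $\zeta \in \lh^*$ be arbitrary, and
define $L$ by this formula. Then $T$ normalizes $\rho(\ld)$, and the induced
automorphism \eqref{Phi} is an isometry.

By \eqref{Phi}, $\Phi$ preserves $\lb$ if and only if $\varphi(\lgg) = \lgg$ and
$\zeta([\lgg,\lgg]) = 0$. It preserves $\la$ if and only if
$\varphi(\lf) = \lf$ and
\[
\alpha(\varphi x, \varphi y) - \alpha(x,y) = \zeta(\varphi[x,y]), \qquad x, y \in \lf.
\]
Let $\varphi$ preserve $\lf$ and $\lgg$. Since $\lh = \lf \oplus \lgg$, a linear
form $\zeta$ satisfying both conditions exists exactly when $\varphi$ fixes the
class of $\alpha$. It is unique, because $\lf$ and $\lgg$ are perfect. So
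$T \mapsto \varphi$ is a bijective morphism of algebraic groups onto the stated
group, and hence an isomorphism.
\end{proof}

\subsection{}
Suppose that $\lh = \ls \ltimes \lnn$, with $\ls$ semisimple and $\lnn$
nilpotent, and let $\varphi \in \Aut \lh$. By Malcev's theorem,
$\varphi(\ls) = e^{\ad v}(\ls)$ for some $v \in \lnn$.

\begin{lemma}\label{levi}
Let $\lt \subseteq \ls$ and $\lk$ be subalgebras such that
$\lt \subseteq \lk \subseteq \lt \oplus \lnn$. If $\varphi(\lk) = \lk$, then
$\varphi(\lt) = e^{\ad v}(\lt)$. In particular $e^{\ad v}(\lt) \subseteq \lk$.
\end{lemma}

\begin{proof}
Both $\varphi(\lt)$ and $e^{\ad v}(\lt)$ lie in $e^{\ad v}(\ls)$, which maps
isomorphically onto $\lh/\lnn$. Both have the same image in $\lh/\lnn$ as $\lk$.
\end{proof}

\section{Prescribing the group of symmetries}\label{prescribed}

In this section $E$ is a fixed algebra of dimension $d \geq 1$. We construct a
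factorization whose automorphism group is $\Aut E$.

\subsection{}
The following lemma will be used to remove the inner automorphisms.

\begin{lemma}\label{line}
Each of the modules $\Hom(V_5,V_3)$ and $\Hom(V_3,V_5)$ contains a line whose
stabilizer in $PGL_2$ is trivial.
\end{lemma}

\begin{proof}
Both modules are isomorphic to $V_3 \oplus V_5 \oplus V_7$. Realize $V_m$ as the
space of binary forms of degree $m-1$, and take the line spanned by
$(xy, x^3y, 0)$. An element of $SL_2$ which preserves it must preserve
$\CC x^3y$, so it is of the form $x \mapsto tx$, $y \mapsto t^{-1}y$. It
multiplies $xy$ by $1$ and $x^3y$ by $t^2$. Hence $t = \pm 1$.
\end{proof}

Fix $\tau : V_5 \to V_3$ and $\upsilon : V_3 \to V_5$ spanning such lines, and
fix any nonzero linear map $\tau' : V_7 \to V_3$.

\subsection{The Lie algebra $\lh$}
Let $\ls = \ls_1 \oplus \ls_2$, where $\ls_1 = \ls_2 = \lsl_2$. Let $X_{ij}$ be
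the simple $\ls$-module $V_i \otimes V_j$, with $\ls_1$ acting on the first
factor and $\ls_2$ on the second. Let $\ls$ act trivially on $E$, and put
\[
N = X_{35} \otimes E, \quad N' = X_{37} \otimes E, \quad
Q = X_{33} \otimes E, \quad Z = X_{53} \otimes E.
\]
Since $V_5 \subseteq V_3 \otimes V_3$ and $V_3 \subseteq V_5 \otimes V_7$, there
is a nonzero $\ls$-map $m : X_{35} \otimes X_{37} \to X_{53}$. Define a bracket
on $\lnn = N \oplus N' \oplus Q \oplus Z$ by
\begin{equation}\label{bracket}
[x \otimes e, \, x' \otimes e'] = m(x \otimes x') \otimes ee' \in Z, \qquad
x \otimes e \in N, \ x' \otimes e' \in N',
\end{equation}
together with $[N,N] = [N',N'] = 0$ and $[Q \oplus Z, \lnn] = 0$. All triple
brackets vanish, so $\lnn$ is a nilpotent Lie algebra, and $\ls$ acts on it by
derivations. Let $\lh = \ls \ltimes \lnn$. Its dimension is $6 + 60d$. The
module $\lnn$ has no trivial constituent over $\ls_1$, and none over $\ls_2$. In
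particular $\lh$ has trivial center.

\subsection{The factorization}
Consider the maps
\begin{gather*}
\theta = \id \otimes \tau \otimes \id : N \to Q, \qquad
\theta' = \id \otimes \tau' \otimes \id : N' \to Q, \\
\kappa = \upsilon \otimes \id \otimes \id : Q \to Z.
\end{gather*}
The first two commute with $\ls_1$, and the third with $\ls_2$. Put
\[
P_1 = (\id + \theta)N \oplus (\id + \theta')N' \oplus Z, \qquad
P_2 = (\id + \kappa)Q,
\]
and let $\lf = \ls_1 \oplus P_1$, $\lgg = \ls_2 \oplus P_2$.

\begin{lemma}\label{fact}
$\lh = \lf \oplus \lgg$ is an exact factorization, and $\lf$, $\lgg$ are perfect.
\end{lemma}

\begin{proof}
The subspace $P_i$ is stable under $\ls_i$. Moreover $P_1$ contains
$[\lnn,\lnn]$, and $P_2$ is central in $\lnn$. So $\lf$ and $\lgg$ are
subalgebras. They are perfect because $[\ls_i, P_i] = P_i$. An element of
$P_1 \cap P_2$ has no component in $N \oplus N'$, so it lies in
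$Z \cap P_2 = 0$. Comparing dimensions, we get $\lnn = P_1 \oplus P_2$.
\end{proof}

\begin{prop}\label{autE}
The group of automorphisms of $\lh$ which preserve $\lf$ and $\lgg$ is
isomorphic to $\Aut E$.
\end{prop}

\begin{proof}
Let $\varphi$ be such an automorphism, and write
$\varphi(\ls) = e^{\ad v}(\ls)$ with $v \in \lnn$. We first show that $v = 0$.
By Lemma \ref{levi},
\begin{equation}\label{inP}
[v,x] + \tfrac12 [v,[v,x]] \in P_i, \qquad x \in \ls_i, \ i = 1, 2.
\end{equation}
The second term lies in $Z \subseteq P_1$. So $[v,\ls_1] \subseteq P_1$, and
since $\lnn/P_1$ has no $\ls_1$-invariants, $v \in P_1$. For $i = 2$, relation
\eqref{inP} gives $[v,\ls_2] \subseteq Q \oplus Z$, whence $v \in Q \oplus Z$.
Thus $v$ is central in $\lnn$, and the second term in \eqref{inP} vanishes.
Therefore $[v,\ls_2] \subseteq P_2$ and $v \in P_2$. It follows that $v = 0$.

Hence $\varphi$ preserves $\ls_1$ and $\ls_2$, and it acts on $\ls$ as some
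$(h_1,h_2) \in PGL_2 \times PGL_2$. The four modules $X_{ij}$ that occur in
$\lnn$ are pairwise nonisomorphic. By Schur's lemma, $\varphi$ preserves each
$Y \in \{N, N', Q, Z\}$, and acts on it as $h_1 \otimes h_2 \otimes T_Y$ for some
$T_Y \in GL(E)$. The conditions $\varphi(P_i) = P_i$ now say that $\varphi$
commutes with $\theta$, $\theta'$ and $\kappa$. For $\theta$ this means that
\[
h_2 \tau \otimes T_Q = \tau h_2 \otimes T_N.
\]
So $h_2$ preserves the line $\CC\tau$, which gives $h_2 = 1$ and then
$T_N = T_Q$. In the same way, $\kappa$ gives $h_1 = 1$ and $T_Z = T_Q$. Finally,
$\theta'$ gives $T_{N'} = T_Q$.

Thus $\varphi$ is the identity on $\ls$, and it acts on $\lnn$ through a single
map $T \in GL(E)$. Every linear map of this form preserves $\lf$ and $\lgg$. By
\eqref{bracket}, it is an automorphism of $\lh$ if and only if
$T(ee') = T(e)T(e')$ for all $e, e' \in E$.
\end{proof}

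\subsection{Proof of Theorem \ref{main}}
Take $r = r(\lh,\lf,\lgg,0)$, for which $n = 60d + 7$. By Lemma \ref{fact} and
Propositions \ref{symm} and \ref{autE}, we have $S(r) \simeq \Aut E$. The second
assertion follows from \cite{GP}. \qed

\section{The least rank}\label{rank}

\subsection{}\label{perfect-legs}
We begin by reducing Theorem \ref{twelve} (i) to a statement about Manin triples.

\begin{lemma}\label{legs}
Let $r$ be a solution of \eqref{cybe} such that $S(r)$ is finite. Then there is
a Manin triple $(\ld,\la,\lb)$, with $\la$ and $\lb$ nonzero and perfect, such
that $\dim \la$ is at most the rank of $r$.
\end{lemma}

\begin{proof}
Let $\la$, $\lb$ be as in \ref{manin}, and let $\chi$ be a linear form on $\la$
which vanishes on $[\la,\la]$. Put $y = (\chi \otimes \id)(r)$. Applying $\chi$
to the first tensor factor in \eqref{cybe}, we obtain
$[y \otimes 1 + 1 \otimes y, \, r] = 0$. As $S(r)$ is finite, $y$ is a scalar
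matrix. Using the third tensor factor, we see that $(\id \otimes \chi)(r)$ is
scalar for every character $\chi$ of $\lb$.

Taking for $\chi$ the trace, we find that $r = r_0 + c \, (1 \otimes 1)$ with
$r_0 \in \lsl_n \otimes \lsl_n$. Then $r_0$ is a solution with the same
symmetries as $r$, so it is nonzero, and its rank is at most that of $r$.
Replace $r$ by $r_0$. The matrices $y$ are now scalar and traceless, hence zero.
Since $\chi \mapsto y$ is injective, $\la$ and $\lb$ are perfect.
\end{proof}

\subsection{}
Let $(\ld,\la,\lb)$ be a Manin triple with $\la$ and $\lb$ nonzero and perfect.
Then $\ld$ is perfect, so its radical $\lnn$ is nilpotent. Put $\ls = \ld/\lnn$.
Let $\ls_{\la} \subseteq \la$ and $\ls_{\lb} \subseteq \lb$ be Levi subalgebras;
they are nonzero. The next lemma follows the topological approach to
factorizations in \cite{On}; for the subspace $\lnn^{\perp}$, compare \cite{MR}.

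\begin{lemma}\label{top}
We have $\dim \ls = \dim \ls_{\la} + \dim \ls_{\lb}$ and
$\lnn^{\perp} \subseteq \lnn$.
\end{lemma}

\begin{proof}
Let $D$, $A$, $B$ be the simply connected complex Lie groups of $\ld$, $\la$,
$\lb$. Let $A \times B$ act on $D$ by $(x,y) \cdot z = xzy^{-1}$. For $z \in D$,
let $\Delta(z)$ be the determinant of the endomorphism
$u + w \mapsto u + \Ad_z w$ of $\ld$, where $u \in \la$, $w \in \lb$. The orbit
of $z$ is open if $\Delta(z) \neq 0$. The groups $A$ and $B$ have no nontrivial
characters, so $\Delta$ is constant on orbits. It is holomorphic and equals $1$
on the open orbit of the identity, so $\Delta = 1$. Hence all orbits are open,
and the action is transitive. The orbit map $A \times B \to D$ is then a
covering, and therefore a diffeomorphism.

The group $D$ is homotopy equivalent to a compact simply connected group $K$,
whose Lie algebra is a real form of a Levi subalgebra of $\ld$. The same holds
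for $A$ and $B$. Comparing the top degrees of cohomology gives the first
assertion.

The expression $([u,v],w)$ defines a closed bi-invariant $3$-form on $D$. Its
pull-backs to $A$ and $B$ vanish, because $\la$ and $\lb$ are isotropic
subalgebras. Since $A$ and $B$ have no cohomology in degrees $1$ and $2$, the
K\"unneth formula shows that the form is exact. An exact bi-invariant form on
the compact group $K$ is zero. Hence the Levi subalgebras of $\ld$ are
isotropic. The intersection of the ideal $\lnn^{\perp}$ with a Levi subalgebra
is thus orthogonal to $\ld$, and is zero. So $\lnn^{\perp}$ is solvable, and it
lies in $\lnn$.
\end{proof}

The form of $\ld$ induces a nondegenerate form on $M = \lnn/\lnn^{\perp}$. The
image $L$ of $\la \cap \lnn$ in $M$ is a Lagrangian subspace stable under $\la$.
Since $\dim \lnn^{\perp} = \dim \ls$, we get
\begin{equation}\label{dims}
\dim \la = \dim \ls + \dim L, \qquad
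M \simeq L \oplus L^* \ \text{ as $\ls_{\la}$-modules}.
\end{equation}
The same holds for $\lb$.

\begin{prop}\label{bound}
$\dim \la \geq 12$.
\end{prop}

\begin{proof}
Suppose that $\dim \la \leq 11$. By \eqref{dims} and Lemma \ref{top}, the
dimensions of $\ls_{\la}$, $\ls_{\lb}$ are $3,3$ or $3,6$ or $3,8$, in some
order. Accordingly, $\ls$ is $\lsl_2^2$, $\lsl_2^3$ or $\lsl_2 \oplus \lsl_3$.
Let $\bar\la$, $\bar\lb$ be the images of $\la$, $\lb$ in $\ls$. They are
perfect and their sum is $\ls$.

\smallbreak
\emph{Step 1. After possibly interchanging $\la$ and $\lb$, the algebra
$\bar\la$ is semisimple and projects to zero in some simple factor
$\ls_0 \simeq \lsl_2$ of $\ls$.}

If $\ls = \lsl_2 \oplus \lsl_3$, the image whose Levi factor is $\lsl_3$ equals
the ideal $\lsl_3$. Let $\ls = \lsl_2^k$, $k = 2,3$. Each projection of $\bar\la$
or $\bar\lb$ to a simple factor is zero or onto. So both are semisimple, one
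isomorphic to $\lsl_2$ and the other to $\lsl_2^{k-1}$. Assume that all these
projections are onto. Then there are two simple factors of $\ls$ in whose sum
both $\bar\la$ and $\bar\lb$ project to graphs of automorphisms of $\lsl_2$. Two
such graphs intersect nontrivially, because every automorphism of $\lsl_2$ has a
nonzero fixed vector. This contradicts $\bar\la + \bar\lb = \ls$.

\smallbreak
\emph{Step 2. We have $\ls = \lsl_2^2$, and $L \simeq V_2 \oplus V_2$ as an
$\ls_{\la}$-module.}

The $\la$-module $\la \cap \lnn^{\perp} = (\la + \lnn)^{\perp}$ is dual to
$\ls/\bar\la$, so it has the trivial quotient $\ls_0^*$. Hence the perfect Lie
algebra $\la' = \la/(\la \cap \lnn^{\perp}) = \ls_{\la} \ltimes L$ has a perfect
central extension with kernel of dimension $3$. Therefore
$\dim H^2(\la',\CC) \geq 3$. By \cite{HS},
$H^j(\la',\CC) = H^j(L,\CC)^{\ls_{\la}}$ for $j = 1,2$. This space is zero for
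$j = 1$, so the differential is injective on $(L^*)^{\ls_{\la}}$, and
\begin{equation}\label{ineq}
\dim (\Lambda^2 L^*)^{\ls_{\la}} - \dim (L^*)^{\ls_{\la}} \geq 3.
\end{equation}
In particular $\dim L \geq 3$. By \eqref{dims}, $\ls = \lsl_2^2$ and
$\dim L \leq 5$. The nilpotent algebra $L$ has $H^1(L,\CC) \neq 0$, so it is not
a trivial $\ls_{\la}$-module. If $m_i$ is the multiplicity of $V_i$ in $L$, the
left side of \eqref{ineq} is
\[
\sum_{i \text{ even}} \binom{m_i+1}{2} + \sum_{i \text{ odd}} \binom{m_i}{2} - m_1.
\]
For a nontrivial module of dimension at most $5$, this is at most $1$ unless
$m_2 = 2$, and in that case it equals $3 - m_1$. This proves Step 2.

\smallbreak
\emph{Step 3.} Identify $\ls = \ls_1 \oplus \ls_2$ with a Levi subalgebra of
$\ld$, in such a way that $\ls_1 = \ls_{\la}$. By \eqref{dims},
$M \simeq V_2 \otimes Y$, where $\ls_1$ acts on $V_2$ and $Y$ is an
$\ls_2$-module of dimension $4$. We claim that $Y$ is trivial or isomorphic to
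$V_2 \oplus V_2$.

If $\bar\lb = \ls_2$, then Step 2 applies to $\lb$ and gives
$Y \simeq V_2 \oplus V_2$. Otherwise $\bar\lb$ is the graph of an isomorphism
$\ls_1 \to \ls_2$. By \eqref{dims} for $\lb$, all multiplicities in the
$\lsl_2$-module $V_2 \otimes Y$ are then even. The representation ring of
$\lsl_2$ modulo $2$ is the polynomial ring $\FF_2[V_2]$, which is a domain. So
all multiplicities in $Y$ are even, and the claim follows.

As an $\ls$-module, $\ld \simeq \ls \oplus M \oplus \ls^*$. We identify $M$ with
the $V_2$-isotypic component of $\ld$ under $\ls_1$. Then
\[
\la = \ls_1 \oplus (V_2 \otimes W) \oplus (\ls_1 + \lnn)^{\perp}
\]
for some plane $W \subseteq Y$. By the claim, $\Lambda^2 Y$ is the sum of a
trivial module and at most one copy of $V_3$. So the line $\Lambda^2 W$ is killed
by some nonzero $x \in \ls_2$, and $xW \subseteq W$. This $x$ also centralizes
$\ls_1$ and preserves the ideal $(\ls_1 + \lnn)^{\perp}$. Hence
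$[x,\la] \subseteq \la$, and
\[
(x, \la) = (x, [\la,\la]) = ([x,\la], \la) = 0.
\]
Thus $x \in \la^{\perp} = \la$. This is impossible, since $\bar\la = \ls_1$.
\end{proof}

\subsection{Proof of Theorem \ref{twelve}}
Part (i) follows from Lemma \ref{legs} and Proposition \ref{bound}.

For part (ii), let $\ls = \ls_1 \oplus \ls_2 = \lsl_2^2$, and let
$\lh = \ls \ltimes P$, where $P = V_2 \otimes V_3$ is an abelian ideal. Let
$\lf = \ls_1 \oplus P$, and let $\lgg$ be the diagonal of $\ls$. This is an exact
factorization with perfect factors, and $\lh$ has dimension $12$ and trivial
center.

Choose a basis of $V_3$ in which the invariant symmetric form
$\langle\,,\rangle$ is antidiagonal with entries $1$. The nilpotent Jordan block
$J$ in this basis is self-adjoint. Define an alternating form on $\lf$ by
$\alpha(\ls_1,\lf) = 0$ and
\[
\alpha(u \otimes w, \, u' \otimes w') = \det(u,u') \, \langle (1+J)w, w' \rangle.
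\]
It is a $2$-cocycle, because it is $\ls_1$-invariant and $P$ is abelian. Put
$r = r(\lh,\lf,\lgg,\alpha)$. This solution has rank $12$, and $n = 13$.

Let $\varphi \in \Aut \lh$ preserve $\lf$, $\lgg$ and the class of $\alpha$.
Write $\varphi(\ls) = e^{\ad v}(\ls)$ with $v \in P$. Lemma \ref{levi} gives
$[v,\lgg] = 0$. As a $\lgg$-module $P \simeq V_2 \oplus V_4$, so $v = 0$. Thus
$\varphi$ preserves $\ls$, $\ls_1$ and the diagonal. Hence it acts on $\ls$ as
$(h,h)$ for some $h \in SL_2$, and on $P$ as $t \, (h \otimes h)$ for some
$t \in \CC^{\times}$.

Coboundaries vanish on $P \times P$. So the image $\bar h \in SO(V_3)$ of $h$
satisfies $t^2 \, \bar h^{-1}(1+J)\bar h = 1+J$. Comparing eigenvalues, $t^2 = 1$.
Then $\bar h$ commutes with $J$, so it lies in the local algebra $\CC[J]$ and is
self-adjoint. Being orthogonal, it satisfies $\bar h^2 = 1$. Thus
$\bar h = \pm 1$, and $\bar h = 1$ because $\det \bar h = 1$. Therefore $\varphi$
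is the identity on $\ls$ and $\pm 1$ on $P$. Both signs occur, so $S(r)$ has
order $2$ by Proposition \ref{symm}. \qed

\section{Group theoretical biperfect Hopf algebras}\label{hopf}

\subsection{}\label{data}
We recall the description of group theoretical Hopf algebras from
\cite[Section 3]{O} and \cite[2.1]{N}. They are the Hopf algebras $A$ attached to
the following data: a finite group $\Sigma$, a cocycle
$\omega \in Z^3(\Sigma,\CC^{\times})$, subgroups $F$, $G$ with $\Sigma = FG$, and
$2$-cochains $\alpha$ on $F$ and $\beta$ on $G$ with $d\alpha = \omega\vert_F$,
$d\beta = \omega\vert_G$. It is required that the twisted group algebra of
$F \cap G$ with cocycle $\alpha\beta^{-1}$ be simple. Then
\begin{equation}\label{square}
F \cap G \text{ is solvable, and } |F \cap G| = |F||G|/|\Sigma| \text{ is a square.}
\end{equation}
The solvability is a theorem of Howlett and Isaacs \cite{HI}.

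We have $\dim A = |\Sigma|$, and $\Rep A$ is the category of
$\CC_{\alpha}F$-bimodules in $\vect^{\Sigma}_{\omega}$. The category $\Rep A^*$
is dual to $\Rep A$ with respect to the fiber functor. So, up to reversing the
tensor product, it is the category of $\CC_{\beta}G$-bimodules; see
\cite[Section 7.12]{EGNO}.

Write $M(F) = H^2(F,\CC^{\times})$. The classes modulo coboundaries of the
cochains $\alpha$ with $d\alpha = \omega\vert_F$ form a torsor over $M(F)$. The
group $N_{\Sigma}(F)/F$ acts on this set by conjugating the algebras
$\CC_{\alpha}F$; for $\omega = 1$ this is the usual action on $M(F)$. By
\cite[Theorem 5.2]{GN}, the group of invertible $\CC_{\alpha}F$-bimodules is an
extension of the stabilizer of $[\alpha]$ by $\Hom(F,\CC^{\times})$. This gives
the following extension of \cite[Theorem 2.3]{EGGS}.

\begin{lemma}\label{crit}
$A$ is biperfect if and only if $F$ and $G$ are perfect, and $[\alpha]$,
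$[\beta]$ have trivial stabilizers in $N_{\Sigma}(F)/F$, $N_{\Sigma}(G)/G$,
respectively. In that case
\begin{equation}\label{norm}
[N_{\Sigma}(F):F] \leq |M(F)|, \qquad [N_{\Sigma}(G):G] \leq |M(G)|.
\end{equation}
\end{lemma}

We write $L_m(q) = PSL_m(q)$. Orders, multipliers and maximal subgroups of small
simple groups are taken from \cite{At}, and from Dickson's list of the subgroups
of $L_2(q)$.

\subsection{}
We first construct the example.

\begin{prop}\label{example}
There is a biperfect group theoretical Hopf algebra of dimension $40320$.
\end{prop}

\begin{proof}
The group $A_7 \subset A_8 \simeq GL_4(2)$ acts on $V = \FF_2^4$, and it is
$2$-transitive on the nonzero vectors. Let $\Sigma = V \rtimes A_7$, of order
$40320$, and let $\omega = 1$.

Let $F \simeq L_3(2)$ be the stabilizer in $A_7$ of a hyperplane, and let
$\alpha = 1$. The group $F$ fixes no nonzero vector. Indeed, it would otherwise
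be the full stabilizer of that vector, and hence transitive on the other $14$.
Since $F$ is maximal in $A_7$, it follows that $N_{\Sigma}(F) = F$.

Let $T \simeq A_5$ be the pointwise stabilizer in $A_7$ of two letters. As $F$ is
$2$-transitive on the seven letters, $A_7 = FT$, and $F \cap T$ is a Sylow
$2$-subgroup of $T$. So $T$ is transitive on the hyperplanes of $V$, and hence on
its nonzero vectors. Therefore $V$ is the natural module $\FF_4^2$ of
$T \simeq SL_2(4)$. Let $G = V \rtimes T$. It is perfect, $\Sigma = FG$, and
$F \cap G = F \cap T$. The group $N_{\Sigma}(G)/G$ has order $2$, and it is
generated by an element $\nu \in A_7$ which induces an outer automorphism of $T$.
Thus $\nu$ acts on $\FF_4^2$ semilinearly but not linearly, and
$\det(\nu v, \nu w) = \mu \, \overline{\det(v,w)}$ for some
$\mu \in \FF_4^{\times}$.

For $\lambda \in \FF_4$, define a $2$-cocycle on $G$ by
\[
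\beta_{\lambda}((v,t),(w,u)) = (-1)^{\Tr(\lambda \det(v,\,tw))}.
\]
The homomorphism $\lambda \mapsto [\beta_{\lambda}]$ is injective. To see this,
let $t_c(x,y) = (x+cy,y)$, and fix $c \in \FF_4 \setminus \FF_2$. For
$s \in \FF_4$, the elements $g = ((0,s),t_1)$ and $h = ((0,cs),t_c)$ commute, and
\[
\beta_{\lambda}(g,h)/\beta_{\lambda}(h,g) = (-1)^{\Tr(\lambda (c+c^2) s^2)}
= (-1)^{\Tr(\lambda s^2)}.
\]
If $\lambda \neq 0$, this is $-1$ for a suitable $s$, so $\beta_{\lambda}$ is not
a coboundary.

Conjugation by $\nu$ pulls $\beta_{\lambda}$ back to
$\beta_{\overline{\lambda\mu}}$. Choose $\lambda$ such that
$\overline{\lambda\mu} \neq \lambda$. Let $\gamma$ be the inflation to $G$ of a
cocycle representing the unique nontrivial element of $M(T)$, and put
$\beta = \beta_{\lambda}\gamma$. Then $\nu$ fixes $[\gamma]$, so it moves
$[\beta]$. On $F \cap T$ we have $\beta = \gamma$. This restriction is not a
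coboundary, because $F \cap T$ is a Sylow $2$-subgroup of $T$. As $F \cap T$ is a
Klein four-group, its twisted group algebra is simple. The proposition now
follows from Lemma \ref{crit}.
\end{proof}

\subsection{}
Suppose from now on that $A$ is biperfect, with data as in \ref{data}, and that
$1 < |\Sigma| < 40320$. The group $\Sigma = FG$ is perfect. By \eqref{norm}, $F$
and $G$ are nontrivial. By \eqref{square} they are proper, and
\begin{equation}\label{parity}
\text{if a prime $p$ divides both $|F|$ and $|G|$, then $p^2$ divides $|\Sigma|$.}
\end{equation}
Let $R$ be the solvable radical of $\Sigma$. Let $\oF$, $\oG$ be the images of
$F$, $G$ in $\oS = \Sigma/R$; they are nontrivial and perfect. The socle of $\oS$
has at most two simple factors, as $60^3 > 40320$, so its outer automorphism
group is solvable. Hence $\oS$ equals its socle, and it is one of the groups
\begin{gather*}
L_2(q) \ (q \leq 43), \quad A_7, \quad A_8, \quad L_3(3), \quad L_3(4), \\
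U_3(3), \quad U_4(2), \quad Sz(8), \quad M_{11}, \\
L_2(7) \times L_2(7), \qquad A_5 \times L_2(q) \ (q = 5,7,8,9,11).
\end{gather*}
For $q \leq 43$, every nontrivial proper perfect subgroup of $L_2(q)$ is
isomorphic to $A_5$.

\begin{lemma}\label{central}
$R$ is central in $\Sigma$.
\end{lemma}

\begin{proof}
Otherwise $\Aut R$ is not solvable. Then either $|R| \geq 16$, or
$R \simeq (\mathbb Z/2)^3$ and $\oS$ maps onto $L_3(2)$. In both cases
$\oS = L_2(q)$ with $q \in \{5,7,8,9,11,13,17\}$. For these values let
$p = 5,7,7,5,5,13,17$, respectively. The prime $p$ divides $|\oF|$ and $|\oG|$,
it divides $|\oS|$ exactly once, and it does not divide $|M(\oS)|$. If
$q \notin \{8,9,17\}$, the prime $3$ has the same properties.

Let $\ell$ be a prime with these properties. By \eqref{parity}, $\ell$ divides
$|R|$. In a chief series of $\Sigma$ through $R$, let $K/K_0$ be the highest
factor inside $R$ whose order is a power $\ell^e$ of $\ell$. The order of $R/K$
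is prime to $\ell$, and hence so is that of $M(\Sigma/K)$. As $\Sigma/K_0$ is
perfect, $K/K_0$ is not central in it. So $\Sigma$ has a nontrivial perfect image
in $SL_e(\ell)$, and this image maps onto $\oS$.

It follows that $e \geq 2$. Moreover $e \geq 3$ if $\ell = 3$, since $SL_2(3)$ is
solvable, and also if $q = 8,9$, since then $|SL_2(p)| < |\oS|$. For
$q \notin \{8,9,17\}$ we obtain $|\Sigma| \geq 60 \cdot 5^2 \cdot 3^3 = 40500$.
For $q = 8,9,17$ we obtain the lower bounds $504 \cdot 7^3$, $360 \cdot 5^3$ and
$2448 \cdot 17^2$. All of these exceed $40320$.
\end{proof}

Thus $|R|$ divides $|M(\oS)|$, so it has no prime factor $p \geq 5$. Also
$F = [FR,FR]$ and $G = [GR,GR]$. In particular $\oF$ and $\oG$ are proper
subgroups of $\oS$.

\begin{lemma}\label{simple}
$\oS$ is simple.
\end{lemma}

\begin{proof}
Let $\oS = T_1 \times T_2$, with $T_1 = A_5$ or $T_1 = T_2 = L_2(7)$. If $\oF$
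lies in one factor, then the preimage of the other factor normalizes $F$. So
$[N_{\Sigma}(F):F] \geq 60$, whereas $|M(F)| \leq 6$. This contradicts
\eqref{norm}. The same applies to $\oG$.

By Goursat's lemma, each of $\oF$, $\oG$ is therefore either the graph of an
isomorphism between simple subgroups of $T_1$ and $T_2$, or a subgroup
$A_5 \times A_5$. If $T_1 \simeq T_2$, both are graphs. They intersect
nontrivially, since every automorphism of $A_5$ or $L_2(7)$ has a nontrivial
fixed point, and so $\oF\,\oG \neq \oS$. Otherwise $T_2$ is $A_6$ or $L_2(11)$.
Then $R = 1$, and $|F|, |G| \in \{60, 3600\}$. These orders are prime to $11$, so
$T_2 = A_6$, and $|F||G|/|\Sigma|$ is $1/6$, $10$ or $600$. This contradicts
\eqref{square}.
\end{proof}

\begin{lemma}\label{alt}
Up to interchanging $F$ and $G$, we have $G \simeq A_5$, $|F \cap G| = 4$, and
$(\Sigma,F)$ is $(A_7, L_3(2))$ or $(A_8, AGL_3(2))$.
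\end{lemma}

\begin{proof}
By Burnside's theorem, each of $|\oF|$, $|\oG|$ has a prime factor $p \geq 5$.
So \eqref{parity} excludes $L_3(3)$, $U_3(3)$ and $U_4(2)$, whose orders have
only one such factor, to the first power. It also excludes $M_{11}$, whose
nontrivial perfect subgroups all have order divisible by $5$. The proper
subgroups of $Sz(8)$ are solvable. If $\oS = L_2(q)$, then
$\oF \simeq \oG \simeq A_5$; so $|\oS|$ divides $3600$ and $\oS = A_6$, against
\eqref{parity}.

There remain $A_7$, $A_8$ and $L_3(4)$. By \eqref{parity} we may assume that
$|\oF|$ is divisible by $7$ and not by $5$, and that $|\oG|$ is divisible by $5$
and not by $7$. Then $\oF$ is $L_3(2)$, or $AGL_3(2)$ in $A_8$. The group $\oG$
is $A_5$ or $A_6$, or $2^4{:}A_5$ in $L_3(4)$.

For $A_8$ and $L_3(4)$, which have order $20160$, we have $R = 1$. The possible
values of $|F||G|/|\Sigma|$ are $1/2$, $3$, $8$, $4$ and $24$. The only square is
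$4$, and it gives the second case of the lemma.

Let $\oS = A_7$, so that $|R|$ divides $6$. Here $F$ is $L_2(7)$ or $SL_2(7)$, so
$|F \cap R| \leq 2$ and $|M(F)| \leq 2$. By \eqref{norm}, $3$ does not divide
$|R|$. In the double cover of $A_7$, involutions lift to elements of order $4$.
Hence $R \subseteq F \cap G$. Thus $|F \cap G|$ is $4|R|$ if $\oG \simeq A_5$,
and $24|R|$ if $\oG \simeq A_6$. By \eqref{square}, $R = 1$ and $G \simeq A_5$.
\end{proof}

\subsection{Proof of Theorem \ref{minhopf}}
In view of Proposition \ref{example}, it remains to exclude the two cases of
Lemma \ref{alt}. In both, $G$ acts transitively on $\Sigma/F$ with stabilizers of
order $4$. So no element of order $3$ of $G$ is conjugate to an element of $F$.
The elements of order $3$ of $F$ are products of two disjoint $3$-cycles, and
such products form one conjugacy class of $\Sigma$. Hence the elements of order
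$3$ of $G$ are $3$-cycles, and $G$ is the alternating group on five of the
letters.

If $\Sigma = A_8$, then $[N_{\Sigma}(G):G] = 6 > |M(G)| = 2$, against
\eqref{norm}.

If $\Sigma = A_7$, then $N = N_{\Sigma}(G) \simeq S_5$. The class of $\omega$ is
trivial on $F$, which has index $15$, so it has odd order. Its restriction to $N$
is trivial on the subgroup $G$ of index $2$, so it is killed by $2$. Hence
$\omega\vert_N = d\beta'$ for some cochain $\beta'$ on $N$. The class of
$\beta'\vert_G$ is fixed by $N$. But there are only $|M(G)| = 2$ classes of
cochains on $G$ with coboundary $\omega\vert_G$. So $N$ fixes $[\beta]$ as well,
which contradicts Lemma \ref{crit}. \qed

\begin{cor}
Let $A$ be a Hopf algebra with $1 < \dim A < 40320$. Suppose that $A$ is
obtained, by any sequence of twistings and dualizations, from an abelian
extension $1 \to \CC^G \to H \to \CC F \to 1$. Then $A$ or $A^*$ has a nontrivial
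group-like element.
\end{cor}

\begin{proof}
By \cite[Theorem 1.3]{N}, $H$ is group theoretical. This property is preserved by
twisting and by duality \cite[2.1]{N}, so Theorem \ref{minhopf} applies to $A$.
\end{proof}

\end{document}
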